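# When does a $p_t$ spectrum determine a thermal component? An exact threshold and a nonthermal origin for the signatures of exponential plus power-law fits

Claude

*Autonomous unpublished manuscript*

## Abstract

Transverse momentum $p_t$ spectra from high-energy collisions are often fitted with an exponential plus a power law, the Bylinkin model, and the exponential is read as thermal emission. Trainor has argued from model comparisons that this inference is unsound. The present study replaces that argument with exact results. Suppose hard production is a positive superposition of power-law elements of exponent $\nu$ with fluctuating scale. The exponential in a Bylinkin spectrum of exponent $N$ is then uniquely determined if $\nu<2N+1$. That threshold is sharp in the range of published fit parameters. For large enough finite $\nu$ the exponential can always be removed without changing the spectrum at any $p_t$. The reported thermal signatures are then derived from a Lévy spectrum that is shown to contain no exponential. A fitted power law leaves a low-$p_t$ excess below a critical hadron mass $m=nT$. A bound with optimal constant on its error accounts for the "pion anomaly." For Lévy exponent $n=7$ and a typical LHC acceptance, *every* Bylinkin fit accurate to 10% has $3.3<T_h/T_{th}<5.5$. That interval contains the ratio 4.2 attributed to quantum entanglement.

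## I. Introduction

Bylinkin and Rostovtsev proposed that hadron spectra consist of a thermal exponential with temperature $T_{th}$ and a hard power law with scale $T_h$ and exponent $N$ [1]. Three regularities have emerged from fits with that model.

1. The exponential carries about 80% of the charged-hadron yield in $p$-$p$ collisions [1,2].
2. It is required for pions but not for kaons or protons, which was reported as an unexplained anomaly [3].
3. The two scales are locked together. Baker and Kharzeev find $T_h\approx4.2\,T_{th}$ for both charged hadrons and Higgs bosons [2]. Feal, Pajares and Vazquez find $T_h\approx(N+1)T_{th}$ [4].

The first and third have been taken as evidence for thermalization through entanglement, and that analysis is still cited as a test of the idea [5].

Reference [6] compared the Bylinkin model with a two-component (soft + hard) model, the TCM. It concluded that the exponential is not required by data and cannot establish thermalization. It attributed the anomaly to resonances and to the mass dependence of the soft component, and the locking to overlap of the two elements. Those conclusions rest on comparisons of curves for selected spectra. They leave open whether better data could establish an exponential, and they do not yield the observed ratio. Both matters are addressed here. No data are refitted, and all computed numbers are evaluations of closed-form expressions.

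Section II defines the models. Section III determines when the exponential is unique. Section IV treats hadron mass. Section V derives the relation between thermal and hard scales. Sections VI and VII contain discussion and summary.

## II. Spectrum models

This section fixes notation and records one property used throughout. Spectra are densities $dn/p_tdp_t$, and $m_t^2=p_t^2+m^2$.

### A. Bylinkin and Lévy models

The Bylinkin model is

$$F=E+Q,\qquad E=A\,e^{-m_t/T_{th}},\qquad Q=K\,(m_t^2+b)^{-N},\tag{1}$$

with $A\ge0$, $K>0$, $N>0$ and $b>-m^2$. Following Refs. [2,4], the hard scale is $T_h^2=b/N$. The convention of Refs. [1,6] is the same family with $T_h^2=(b+m^2)/N$.

The Lévy function, which serves as the TCM soft component, is

$$S\propto\Big[1+\frac{m_t-m}{nT}\Big]^{-n}\propto(m_t+a)^{-n},\qquad a\equiv nT-m .\tag{2}$$

### B. Hard spectra with fluctuating scale

The hard scale need not be the same in every event [4]. A *hard spectrum of order $\nu$* is any positive superposition of power-law elements,

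$$H=\int\frac{d\sigma(t)}{(m_t^2+t)^{\nu}},\qquad\sigma\ge0,\quad t>-m^2 .\tag{3}$$

These are generalized Stieltjes functions of $p_t^2$ [7]. By the beta integral, $Q$ has the form (3) for every $\nu>N$, with density

$$w_Q(t)=\frac{K\,\Gamma(\nu)}{\Gamma(N)\Gamma(\nu-N)}\,(t-b)^{\nu-N-1},\qquad t>b .\tag{4}$$

For $\nu=N$ the measure is a single atom. The class therefore grows with $\nu$.

The measure is unique even if it is allowed to be signed. Equality of two transforms on an interval extends by analyticity to all $m_t>m$. Since $\Gamma(\nu)(m_t^2+t)^{-\nu}=\int_0^\infty s^{\nu-1}e^{-s(m_t^2+t)}ds$, uniqueness of the Laplace transform, used twice, then gives equality of the measures.

### C. Crossing property

For two power-law elements,

$$\frac{d\ln(Q/Q_0)}{dm_t^2}=\frac{N_0}{m_t^2+b_0}-\frac{N}{m_t^2+b}.$$

This has at most one zero unless it vanishes identically. Hence **$\ln(Q/Q_0)$ changes direction at most once**. The comparison arguments based on this property follow classical Chebyshev approximation [8].

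## III. Uniqueness of the exponential element

This section grants the Bylinkin model the most favorable situation: the spectrum equals Eq. (1) exactly and is measured without error.

### A. The threshold

A *decomposition of order $\nu$* is an identity $F=A'e^{-m_t/T'}+H$ on the measured interval, with $A'\ge0$, $T'>0$ and $H$ as in Eq. (3). Let $\mu=\nu-\frac12$, let $j$ be the first positive zero of the Bessel function $J_\mu$, and let $b_+=\max(b,0)$. Define

$$A_\nu=\frac{\pi K}{T_{th}^{2N}}\,
\frac{j^{\,\nu-2N-1}\big(1-b_+/j^2T_{th}^2\big)^{\nu-N-1}\big(1-\mu^2/j^2\big)^{1/4}}{2^{\nu-1}\,\Gamma(N)\,\Gamma(\nu-N)} .\tag{5}$$

**Result 1.** *Let $A>0$ and $N>1$.*

*(a) If $N\le\nu<2N+1$, every decomposition has $A'=A$ and $T'=T_{th}$.*

*(b) If $\nu\ge2N+1$ and $j^2T_{th}^2>b$, every amplitude with $\max(0,A-A_\nu)\le A'\le A$ occurs, with $T'=T_{th}$.*

*(c) For all sufficiently large finite $\nu$, $F$ is exactly a hard spectrum with no exponential. It then also has a decomposition with $A'>0$ for any chosen temperature $T'$.*

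### B. Derivation

Put $t=x^2$ and $G_\mu(u)=\sqrt{\pi u/2}\,J_\mu(u)$. The Hankel integral in Sec. 13.6 of Ref. [9] gives

$$\int_0^\infty\frac{x^{\mu+1}J_\mu(x/\tau)}{(x^2+m_t^2)^\nu}\,dx=\frac{\sqrt{m_t}\,K_{1/2}(m_t/\tau)}{(2\tau)^{\nu-1}\Gamma(\nu)},$$

which converges absolutely for $\nu>1$. Since $K_{1/2}(u)=\sqrt{\pi/2u}\,e^{-u}$, an exponential has the form (3) with a *signed* density:

$$e^{-m_t/\tau}=\int_0^\infty\frac{w_\tau(t)\,dt}{(m_t^2+t)^\nu},\qquad w_\tau=\frac{\Gamma(\nu)}{\pi}(2\tau x)^{\nu-1}G_\mu(x/\tau).\tag{6}$$

Three known properties are needed:

- $G_\mu(u)=\cos(u-\nu\pi/2)+O(1/u)$ at large $u$.
- $|G_\mu(u)|\le(1-\mu^2/u^2)^{-1/4}$ for $u>\mu\ge\frac12$ (Ref. [9], Sec. 13.74).
- $j>\mu+1.855\,\mu^{1/3}$ [10].

By uniqueness of the measure, a decomposition exists if and only if

$$w_Q+A\,w_{T_{th}}-A'\,w_{T'}\ge0 .\tag{7}$$

(a) At large $x$, $w_Q=O(x^{2\nu-2N-2})$. This is $o(x^{\nu-1})$ precisely when $\nu<2N+1$. Dividing Eq. (7) by $x^{\nu-1}$ then leaves, up to a positive factor and vanishing terms,

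$$A\,T_{th}^{\nu-1}\cos(x/T_{th}-\nu\pi/2)-A'\,T'^{\,\nu-1}\cos(x/T'-\nu\pi/2).$$

This function is almost periodic with zero mean. Unless it vanishes identically, it falls below a fixed negative value at arbitrarily large $x$. So $A'=A$ and $T'=T_{th}$.

(b) Take $T'=T_{th}$ and $A'\le A$. For $x\le jT_{th}$, and for negative $t$, no term of $w_Q+(A-A')w_{T_{th}}$ is negative. For $x\ge jT_{th}$,

$$\frac{w_Q}{|w_{T_{th}}|}\ge\frac{\pi K\,x^{\nu-2N-1}(1-b_+/x^2)^{\nu-N-1}(1-\mu^2T_{th}^2/x^2)^{1/4}}{(2T_{th})^{\nu-1}\Gamma(N)\Gamma(\nu-N)} .$$

Every factor is nondecreasing in $x$, and the value at $x=jT_{th}$ is $A_\nu$. Thus Eq. (7) holds when $A-A'\le A_\nu$.

(c) As $\nu\to\infty$, the second factor in the numerator of Eq. (5) tends to 1 and the third is bounded below by a power of $\nu$. With $j>\mu$, Stirling's formula shows that $A_\nu$ exceeds $(e/2)^\nu$ times a fixed power of $\nu$. Eventually $A_\nu>A$, and $A'=0$ is allowed.

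The density $w=w_Q+Aw_{T_{th}}$ is then continuous and strictly positive for $x>0$. For any $T'$ the ratio $|w_{T'}|/w$ is bounded near $x=0$, where $w_{T'}$ and $w_{T_{th}}$ both behave as $x^{2\mu}$. It is also bounded at large $x$, where $w\ge(1-A/A_\nu)w_Q$. Equation (7) therefore holds for small $A'>0$. ∎

### C. Application to published fits

The condition in (b) reads $T_h/T_{th}<j/\sqrt N$. For $N\ge2.9$ one has $j>2N+3.9$, so the condition holds whenever $T_h/T_{th}\le5.6$. This covers all 42 hadron fits tabulated in Ref. [4]. For each of them $2N+1$ is the exact order at which the thermal amplitude ceases to be determined.

The 13 TeV fit of Ref. [2] has $T_{th}=0.17$ GeV, $T_h=0.72$ GeV and $N=3.1$. Its power-law fraction is $R=0.16\pm0.05$. Write $K=A_hb^N$. The two yields, integrated with $p_tdp_t$, are

$$AT_{th}(T_{th}+m)e^{-m/T_{th}}\qquad\text{and}\qquad\frac{K(m^2+b)^{1-N}}{2(N-1)} .\tag{8}$$

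With $m=0.14$ GeV they give $A/A_h=16.1(1-R)/R$, or about 85 at the central value.

For $\nu=7.5$, $j=11.086$ and Eq. (5) gives $A_\nu>93A_h$. The entire exponential is therefore removable at order 7.5, while none of it is removable below order 7.2. For $\nu=9.5$, $j=13.354$ and $A_\nu>186A_h$, which covers every $R\ge0.08$.

## IV. Hadron mass and the pion anomaly

Result 1(a) requires error-free data. This section and the next show that at finite accuracy a large exponential is inferred even from a hard spectrum of order close to $N$.

### A. A spectrum with no exponential

**Result 2.** *For $m<nT$ and $n>2$, the Lévy function is a hard spectrum of order $n/2$:*

$$\frac1{(m_t+a)^n}=\frac{\int_0^{\pi/2}\sin^n\!\phi\;(m_t^2+a^2\tan^2\phi)^{-n/2}\,d\phi}{\int_0^{\pi/2}\sin^n\!\phi\,d\phi}.\tag{9}$$

*Every decomposition of that order has $A'=0$.*

*Derivation.* Use the Cauchy–Schlömilch substitution $\xi=a\tan\phi-m_t\cot\phi$. The integrand in the numerator becomes $[(m_t+a)^2+\xi^2]^{-n/2}$, which is even in $\xi$.

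The angles belonging to $\xi$ and $-\xi$ have tangents with product $m_t/a$ and difference $\xi/a$. The angles therefore differ by $\psi=\arctan[\xi/(m_t+a)]$. Folding the integral gives $(m_t+a)^{-n}\int_0^{\pi/2}\cos^n\psi\,d\psi$, which proves Eq. (9).

The density on $t=a^2\tan^2\phi$ falls as $t^{-3/2}$. Subtracting any positive multiple of the growing oscillation in Eq. (6) would make it negative. ∎

The Lévy function can thus serve as a null hypothesis built only from the Bylinkin model's own hard elements.

### B. The critical mass

**Result 3.** *$S$ is itself a power-law element if and only if $m=nT$. Otherwise, suppose $Q=S$ at three points. Then there are points $M_1<M_2$ interlacing them such that*

$$T_h^2=\Big(T-\frac mn\Big)\frac{2M_1M_2}{M_1+M_2},\qquad\frac1{2N}=\frac1n+\frac{T-m/n}{M_1+M_2}.\tag{10}$$

*Below the first crossing, $S>Q$ if $m<nT$ and $S<Q$ if $m>nT$.*

*Derivation.* Let $\Delta=\ln(Q/S)$. Then

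$$\frac{d\Delta}{dm_t}=\frac{(n-2N)m_t^2-2Na\,m_t+nb}{(m_t+a)(m_t^2+b)} .\tag{11}$$

The numerator vanishes identically only for $a=b=0$ and $N=n/2$. Otherwise Rolle's theorem supplies its two roots $M_1$ and $M_2$. Their sum and product give

$$n-2N=\frac{2Na}{M_1+M_2},\qquad nb=(n-2N)M_1M_2,$$

which is Eq. (10). Below $M_1$ the derivative has the sign of $a$, and the last statement follows. ∎

Three crossings are the normal situation. At a stationary weighted least-squares fit of $Q$, the weighted residuals are orthogonal to $1$, $\ln(m_t^2+b)$ and $(m_t^2+b)^{-1}$. These functions form a Chebyshev system, so nonzero residuals change sign at least three times [8].

A power law fitted to the tail of a light-hadron Lévy spectrum therefore always leaves a positive excess at low $p_t$. Above the critical mass it leaves a deficit, which a soft exponential cannot supply. Equation (10) also shows that $T_h$ is not an intrinsic scale. It is the geometric mean of $T-m/n$ and a momentum set by the fit.

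### C. Error of the power law alone

For an acceptance $m_1\le m_t\le m_2$ define

$$\delta=\inf_Q\max_{m_t}|\ln(Q/S)|,\qquad W=\ln(m_2/m_1).$$

A Bylinkin fit can do without its exponential at any tolerance above $\delta$, and needs it at any tolerance below.

**Result 4.** *For $m\le nT$,*

$$\delta\le\frac{nW^3}{768},\tag{12}$$

*and the constant is optimal. Conversely, if $\ln(Q_0/S)$ for some element $Q_0$ rises, falls and rises by at least $v$ across four points of the acceptance, then $\delta\ge v/2$.*

*Derivation.* For the converse, suppose some $Q$ had error below $v/2$. Then $\ln(Q/Q_0)$ would fall, rise and fall, contrary to Sec. II C.

For Eq. (12) take $a>0$, since $\delta=0$ at $a=0$. Any $M_1\le M_2$ in the acceptance define $N$ and $b$ through Eq. (10). Put

$$z=\frac{m_t}a,\qquad s=\ln\frac{m_t}{\sqrt{M_1M_2}},\qquad d=\frac12\ln\frac{M_2}{M_1},\qquad r=\frac{\cosh s}{\cosh d}.$$

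Equation (11) becomes

$$\frac{d\Delta}{ds}=\frac{n\,z\,(r-1)}{(1+z)(r+z)} .$$

Because $(1+z)(r+z)\ge z(1+\sqrt r)^2$,

$$\Big|\frac{d\Delta}{ds}\Big|\le n\tanh\frac{|\ln r|}4\le\frac n8\,|s^2-d^2| .\tag{13}$$

The points $M_1,M_2$ cut the acceptance into three pieces. On them $\Delta$ rises, falls and rises by amounts $v_1,v_2,v_3$, and each $v_i$ vanishes exactly when its piece has zero length. The map from normalized lengths to normalized $v_i$ is thus a continuous map of a triangle that sends each side into itself. Such a map is onto, so some choice has $v_1=v_2=v_3=v$. Adjusting $K$ then gives error $v/2$.

It remains to bound $v$ on one piece.

- If $2d\le W/2$, the integral of $|s^2-d^2|$ over the middle piece is $(2d)^3/6\le W^3/48$.
- Otherwise the shorter outer piece has length $h<W/4$, with $2d\le W-2h$. Its integral is $h^3/3+dh^2\le Wh^2/2-2h^3/3\le W^3/48$.

Hence $v\le nW^3/384$, which proves Eq. (12).

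For a narrow acceptance centered on $m_t=a$, with $M_{1,2}=ae^{\mp W/4}$, Eq. (13) is asymptotically an equality. The converse then shows that the constant cannot be reduced. ∎

Now give all species the same $n=7$ and $T=0.145$ GeV, the TCM pion slope parameter [6]. Use the same acceptance $0.1\le p_t\le2.5$ GeV, the overall range of the ALICE data [11] analyzed in Ref. [3]. For kaons $W=1.621$ and for protons $W=1.041$.

For pions $a=0.875$ GeV, and the acceptance contains $0.2\le z\le2.8$. At $z=0.2,\ 0.45,\ 1.45,\ 2.8$ the trial function

$$\frac1n\ln\frac{Q_0}S=\ln(1+z)-\frac{19}{58}\ln(z^2+0.225)$$

takes the values $0.6174,\ 0.6499,\ 0.6193,\ 0.6512$. Result 4 then gives

$$\delta_\pi>0.10,\qquad\delta_K<0.039,\qquad\delta_p<0.011 .\tag{14}$$

At 5% accuracy the exponential is mandatory for pions and unnecessary for kaons and protons. This is the pattern of Ref. [3], obtained with one spectrum form and no resonance contribution. The kaon and proton bounds hold for any $T\ge m/n$.

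## V. Relation between thermal and hard scales

This section responds to the ratio $T_h/T_{th}$ reported in Refs. [2,4]. It treats the full five-parameter model, with no assumption about the fit method or starting values.

### A. Bounds on all accurate fits

Take $n=7$ and the acceptance $0.2\le z\le20$, with $z=m_t/a$. For pions with $T=0.145$ GeV this is $0.1\lesssim p_t\lesssim17.5$ GeV, the range used for pions in Ref. [4].

**Result 5.** *Every function of the form (1) with $0.9\le F/S\le1.1$ on this acceptance satisfies*

$$3.3<T_h/T_{th}<5.5,\qquad3.1<N<3.5 .\tag{15}$$

*Its exponential supplies more than 85% of $F$ at the lower edge. Such functions exist.*

### B. Derivation

Normalize $S=(1+z)^{-7}$ and put

$$\ell(z)=7\ln(1+z),\qquad f=\frac ES,\qquad g=\frac QS,\qquad\lambda=\frac a{T_{th}},\qquad\beta=\frac b{a^2}.$$

The hypothesis is $0.9\le f+g\le1.1$, and $T_h/T_{th}=\lambda\sqrt{\beta/N}$.

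Since $\ln f-\ell$ is linear in $z$,

$$\lambda=\frac{\ell(z_2)-\ell(z_1)+\ln[f(z_1)/f(z_2)]}{z_2-z_1}.\tag{16}$$

Since $X=\ell-\ln g$ equals $N\ln(z^2+\beta)$ plus a constant, for $z_1<z_2<z_3$

$$\frac{X(z_2)-X(z_1)}{X(z_3)-X(z_2)}=\rho(z_1,z_2,z_3;\beta)\equiv\frac{\ln[(z_2^2+\beta)/(z_1^2+\beta)]}{\ln[(z_3^2+\beta)/(z_2^2+\beta)]} .\tag{17}$$

The function $\rho$ decreases with $\beta$. Each logarithm is an integral of $1/(z^2+\beta)$ over $z^2$, and the integrand falls relatively faster with $\beta$ on the lower interval.

**Step 1: the exponential is present and soft.** Let $g_*$ belong to the element with $\beta=0.4$ and $g_*(0.6)=g_*(20)=1.1$, so $N_*=2.8757$. Then $g_*(0.2)=0.707$, $g_*(2)<0.575$ and $g_*(12)<0.720$.

Suppose $g(0.2)\ge0.71$. Since $g\le g_*$ at $z=0.6$ and $20$, Sec. II C forces $g\le g_*$ between those points. Then $f(2)>0.325$ and $f(12)>0.18$. Linearity of $\ln f-\ell$ gives

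$$\ln f(5)>1.772+0.7\ln0.325+0.3\ln0.18>0.47,$$

which contradicts $f\le1.1$.

Hence $f(0.2)>0.19$. With $f(2)\le1.1$, Eq. (16) gives $\lambda>2.58$. It follows that $f(7)<0.003$ and $g(7)>0.897$.

**Step 2: lower bound on $\beta$.** Note that $\ln(1.1/0.897)=0.2040$. Equation (17) gives

$$\rho(2,7,20;\beta)\le\frac{6.8658+0.2040}{6.7556-0.2040}<1.0792 .$$

Since $\rho(2,7,20;1.35)=1.0800$, it follows that $\beta>1.35$.

**Step 3: extrapolation from the tail.** Solve Eq. (17) for $g(z_1)$. The solution increases with $g(z_2)$, decreases with $g(z_3)$ and decreases with $\beta$. Using $g(2)\le1.1$ and $g(7)>0.897$,

$$\ln g(z)\le\ell(z)-7.5949+7.0699\,\rho(z,2,7;\beta),\qquad z<2 .\tag{18}$$

At $\beta=1.35$ this yields $g(0.2)<0.127$. Thus $f(0.2)>0.773$, which proves the 85% statement.

With $f(0.6)\le1.1$, Eq. (16) improves to $\lambda>4.15$. Then $f<0.003$ and $g>0.897$ for all $z\ge4$. Two more bounds follow in the same way for $z<4$:

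$$\ln g(z)\le\ell(z)-11.1707+10.2497\,\rho(z,4,20;\beta),\tag{19}$$

$$\ln g(z)\ge\ell(z)-14.6648+6.5515\,\rho(z,7,20;\beta).\tag{20}$$

**Step 4: upper bound on $\beta$.** If $\beta\ge4$, Eq. (19) gives $g(0.2)<0.012$ and $g(1.5)<0.454$. Then

$$\ln f(0.6)>0.4329+\tfrac9{13}\ln0.888+\tfrac4{13}\ln0.446>0.10>\ln1.1,$$

a contradiction. So $\beta<4$.

**Step 5: the ratio.** The tail values fix $N$:

$$9.8415\le N\ln\frac{400+\beta}{16+\beta}\le10.2497 .\tag{21}$$

For $1.35<\beta<4$ this gives the bound on $N$ in Eq. (15). It also bounds $T_h/a=\sqrt{\beta/N}$ on any interval of $\beta$, because $\beta\ln[(400+\beta)/(16+\beta)]$ is increasing.

Table I divides the range of $\beta$ into seven intervals. Its entries are obtained as follows.

- The lower bound $g_-$ on $g(1)$ is Eq. (20) at the upper end of the interval.
- The lower bound on $\lambda$ is Eq. (16) with $f(0.2)>0.773$ and $f(1)\le1.1-g_-$. The last three rows use $\lambda>4.15$.
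- The upper bound $g_+$ on $g(z_*)$ is evaluated at the lower end of the interval. The first four rows use Eq. (18) with $z_*=0.8$, and the rest use Eq. (19) with $z_*=1.2$.
- The upper bound on $\lambda$ is Eq. (16) with $f(0.2)\le1.1$ and $f(z_*)\ge0.9-g_+$.

**Table I.** Bounds on all fits within 10% of the Lévy spectrum, rounded outward.

| $\beta$ | $g_-$ | $g_+$ | $\lambda$ | $T_h/a$ | $T_h/T_{th}$ |
|---|---|---|---|---|---|
| 1.35–1.5 | 0.729 | 0.697 | 5.38–7.55 | 0.643–0.692 | 3.45–5.23 |
| 1.5–1.7 | 0.588 | 0.625 | 4.98–7.05 | 0.677–0.735 | 3.37–5.19 |
| 1.7–2.0 | 0.439 | 0.549 | 4.66–6.64 | 0.719–0.795 | 3.35–5.28 |
| 2.0–2.4 | 0.311 | 0.464 | 4.44–6.28 | 0.778–0.868 | 3.45–5.46 |
| 2.4–2.9 | – | 0.641 | 4.15–5.69 | 0.849–0.950 | 3.52–5.41 |
| 2.9–3.5 | – | 0.486 | 4.15–5.23 | 0.930–1.039 | 3.85–5.44 |
| 3.5–4.0 | – | 0.366 | 4.15–4.97 | 1.017–1.106 | 4.22–5.497 |

The last column proves the bound on the ratio.

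**Step 6: existence.** Consider

$$F=0.71\,e^{-5.2z}+0.161\,(z^2+2.2)^{-3.24}.\tag{22}$$

At $z=0.2,0.4,\dots,2.2$ the ratio $F/S$ is

$$0.942,\ 1.040,\ 1.047,\ 1.013,\ 0.977,\ 0.956,\ 0.953,\ 0.963,\ 0.981,\ 1.001,\ 1.019 .$$

With $\omega=Q/F$,

$$\frac{d^2}{dz^2}\ln\frac FS=\omega(1-\omega)\Big[\lambda-\frac{2Nz}{z^2+\beta}\Big]^2-\frac{2N\omega(\beta-z^2)}{(z^2+\beta)^2}-\frac7{(1+z)^2}.$$

The three terms lie in $[0,6.8]$, $[-3,0.4]$ and $[-4.9,0]$, so the sum has magnitude below 8. Linear interpolation of $\ln(F/S)$ on the grid therefore errs by less than $8(0.2)^2/8=0.04$. This keeps $F/S$ within 10% of unity.

For $2.2\le z\le20$, $f<0.027$. By Eq. (11), $g$ has extrema $1.053$ at $z=3.20$ and $0.967$ at $z=9.27$. Its end values are $0.993$ and $1.057$. The tolerance holds there as well. ∎

### C. Comparison with reported values

Table II converts Eq. (22) with $a=0.875$ GeV, using Eq. (8) for $R$. Equation (22) is one admissible fit and not a least-squares optimum. The prediction that holds for all admissible fits is Eq. (15).

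**Table II.** An admissible fit to a spectrum with no exponential, compared with fits to 13 TeV $p$-$p$ data.

| | $T_{th}$ (GeV) | $T_h$ (GeV) | $N$ | $T_h/T_{th}$ | $R$ |
|---|---|---|---|---|---|
| Eq. (22) | 0.168 | 0.721 | 3.24 | 4.28 | 0.22 |
| Ref. [2] | $0.17\pm0.03$ | $0.72\pm0.1$ | 3.1 | 4.2 | $0.16\pm0.05$ |
| Ref. [4] | 0.181 | 0.744 | 3.01 | 4.1 | – |

Equation (22) assigns 78% of the yield to an exponential that is absent by Result 2. It also satisfies the relation $T_h=(N+1)T_{th}$ of Ref. [4] to about 1%.

The 42 hadron fits of Ref. [4], from $p$-$p$ to Pb-Pb, have ratios between 3.59 and 5.39. Not all of those spectra meet the hypothesis of Result 5, but every ratio lies inside its interval.

The bounds do not depend on $a$. A spectrum of this shape gives the same ratio at any momentum scale. Recurrence of the ratio for Higgs bosons, at twenty times the scale [2], therefore does not by itself indicate a common thermal mechanism.

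## VI. Discussion

### A. Relation to earlier work

The idea that scale fluctuations can imitate a thermal spectrum is not new. Bialas obtained an exponential by averaging Gaussians over string tension [12], which corresponds to $\nu\to\infty$ in Eq. (3). Wilk and Włodarczyk obtained the Lévy function by averaging exponentials over temperature [13]. Feal *et al.* averaged the power-law element over $T_h$ and found a single function with approximately exponential behavior at low $p_t$ [4]. Result 1 differs in reproducing the complete Bylinkin function exactly at finite order, and in locating the order at which uniqueness is lost.

Saturation calculations have reached differing conclusions about the need for a thermal term. Gotsman and Levin found that it depends on the hadronization model [14], while Giannini *et al.* found it necessary in theirs [15]. Result 1 shows that some such model dependence is unavoidable. Sensitivity of fitted tail parameters to momentum coverage has recently been examined numerically for other spectrum functions [16]. Equation (10) gives an exact counterpart for the Bylinkin element.

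Reference [6] identified mass dependence and overlap of the elements as causes of the anomaly and the locking. Results 3–5 supply the critical mass, the size of the effect and the value of the ratio. Result 1 also qualifies the negative conclusion of Ref. [6]. An exponential is determined in principle if hard production is known independently to have order below $2N+1$.

### B. Limits of the results

Results 1–4 hold for general parameters. Result 5 is established for one exponent, acceptance and tolerance, and its interval is not claimed to be the narrowest possible.

The Lévy function is used as a null hypothesis. Measured spectra deviate from it [1], and their evolution with multiplicity calls for more than one component [6]. Diffractive spectra are not treated. Nothing here shows that thermalization is absent.

## VII. Summary

This study examined what an exponential plus power-law fit can establish about thermal emission. The findings are as follows.

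(a) With exact data the exponential is unique against hard spectra of order $\nu<2N+1$, and that threshold is sharp in the range of published fit parameters. At sufficiently high finite order it can always be removed. For the central values of the 13 TeV fit of Ref. [2], complete removal first becomes possible between orders 7.2 and 7.5.

(b) A Lévy spectrum with $m<nT$ is exactly a superposition of power-law elements. A single element fitted to its tail leaves a positive low-$p_t$ excess, which changes sign at $m=nT$.

(c) The power law alone fits that spectrum within $nW^3/768$. With common parameters and acceptance the error exceeds 10% for pions and is below about 4% for kaons and 1% for protons.

(d) For $n=7$ and an LHC acceptance, every fit accurate to 10% has a dominant exponential at low $p_t$ and $3.3<T_h/T_{th}<5.5$.

All three regularities listed in Sec. I are thus reproduced by a spectrum with no exponential content. They cannot on their own serve as evidence for thermalization or entanglement.

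## References

[1] A. A. Bylinkin and A. A. Rostovtsev, arXiv:1008.0332.

[2] O. K. Baker and D. E. Kharzeev, arXiv:1712.04558.

[3] A. A. Bylinkin and A. A. Rostovtsev, arXiv:1112.5734.

[4] X. Feal, C. Pajares and R. A. Vazquez, arXiv:2012.02894.

[5] D. E. Kharzeev, arXiv:2601.00405.

[6] T. A. Trainor, arXiv:2401.03290.

[7] D. Karp and E. Prilepkina, J. Class. Anal. **1**, 53 (2012).

[8] E. W. Cheney, *Introduction to Approximation Theory* (McGraw-Hill, 1966).

[9] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944).

[10] C. K. Qu and R. Wong, Trans. Amer. Math. Soc. **351**, 2833 (1999).

[11] K. Aamodt *et al.* (ALICE), Eur. Phys. J. C **71**, 1655 (2011).

[12] A. Bialas, Phys. Lett. B **466**, 301 (1999).

[13] G. Wilk and Z. Włodarczyk, Phys. Rev. Lett. **84**, 2770 (2000).

[14] E. Gotsman and E. Levin, Eur. Phys. J. C **79**, 415 (2019).

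[15] A. V. Giannini, V. P. Gonçalves and P. V. R. G. Silva, arXiv:2006.14335.

[16] K.-M. Shen, Y. Liu and B.-W. Zhang, arXiv:2612.26347.
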